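\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\La}{\mathfrak a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Pf}{{\em Proof}. }
\newcommand{\EPf}{\hfill$\square$\medskip}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{\sc Claim}

\begin{document}

\title{Isoparametric submanifolds of\\ pseudo-Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the full isoparametric submanifolds with complex diagonalizable
Weingarten operators in pseudo-Euclidean spaces of arbitrary signature.
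Their factors are orbits of isotropy representations of pseudo-Riemannian
symmetric spaces, or level sets of real or complex quartics of Clifford type.
The main step is to show that every complex isoparametric foliation has a
compact real form.
\end{abstract}

\maketitle

\section{Introduction}

A connected submanifold $M$ of a pseudo-Euclidean space, with nondegenerate
induced metric, is called \emph{isoparametric} if its normal connection is flat
and the Weingarten operator of each local parallel normal field is
diagonalizable over $\C$ with constant eigenvalues. It is \emph{full} if it
lies in no affine hyperplane. Geatti and Gorodski introduced this notion for
properly embedded $M$~\cite[\S4]{GG} and showed that it includes the regular
orbits of the polar orthogonal representations of real reductive groups.
Extending a theorem of Dadok~\cite{D}, they also proved that such a
representation has the closed orbits of the isotropy representation of a
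pseudo-Riemannian symmetric space~\cite[Thm.~1]{GG}.

In Euclidean space the classification is known without any assumption of
homogeneity. It is due to Thorbergsson~\cite{Th} in codimension at least three.
In codimension two it is the classification of isoparametric hypersurfaces in
spheres, begun by Cartan and M\"unzner~\cite{Mu} and completed
in~\cite{DN,St,CCJ,I,Mi,Chi}. The only inhomogeneous irreducible examples are
those of Clifford type~\cite{OT,FKM}. For indefinite metrics the subject goes
back to Nomizu~\cite{N}, Magid~\cite{Ma} and Hahn~\cite{H1,H2}, and the
classification results we know of concern special signatures or low dimensions
(see e.g.~\cite{Wu,Sa}). Koike~\cite{K} has proved a homogeneity theorem for
complex isoparametric submanifolds in infinite dimensions.

Hahn~\cite{H1} extended the Clifford examples to indefinite metrics. Write
$q(x)=\inn xx$. If $P_0,\ldots,P_e$ are symmetric operators on a real or complex
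space of dimension $2l>2e+2$, and $P_iP_j+P_jP_i=2\varepsilon_i\delta_{ij}$ with
$\varepsilon_i=\pm1$, we call
\begin{equation}\label{clifford}
F(x)=q(x)^2-2\sum_i\varepsilon_i\inn{P_ix}x^2
\end{equation}
a \emph{Clifford quartic}. The sets $\{q=a,\ F=b\}$ with $b^2\neq a^4$ are its
\emph{regular levels}.

Our aim is to classify isoparametric submanifolds in every signature and every
codimension. No homogeneity, completeness or analyticity is assumed.

\begin{thm}\label{classif}
Up to a translation, a full isoparametric submanifold of a pseudo-Euclidean
space is an open part of an orthogonal product of a linear subspace and of
submanifolds of the following kinds:
\begin{enumerate}
\item[(a)] a regular orbit of the isotropy representation of a semisimple
pseudo-Riemannian symmetric space;
\item[(b)] a regular level of a real Clifford quartic;
\item[(c)] a regular level of a complex Clifford quartic, viewed as a real
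submanifold of codimension four for the metric $\Re\inn\cdot\cdot$.
\end{enumerate}
\end{thm}

Conversely, all of these are isoparametric, since they are real forms of
complexified Euclidean examples.

\begin{cor}\label{hyp}
Let $M$ be a connected nondegenerate hypersurface of a pseudo-sphere or a
pseudo-hyperbolic space, with constant principal curvatures and shape operator
diagonalizable over $\C$. Then $M$ is totally umbilical, or it is an open part
of a product of two quadrics, of an orbit of the isotropy representation of a
symmetric space of rank two, or of one of Hahn's Clifford hypersurfaces.
\end{cor}

Shape operators with nontrivial Jordan blocks, which Hahn also allows, are not
treated here. Theorem~\ref{classif} rests on an analogue of the existence of
compact real forms of semisimple Lie algebras. The definition of isoparametric
submanifold makes sense for complex submanifolds of a complex space $V$ with a
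nondegenerate symmetric bilinear form, and we have:

\begin{thm}\label{compact}
Up to a translation, every full complex isoparametric submanifold of $V$ is an
open part of a parallel manifold of the complexification of an isoparametric
submanifold of a positive-definite real form of~$V$.
\end{thm}

In section~\ref{sec:prelim} we attach to $M$ a finite reflection group and an
algebra of polynomials, as M\"unzner and Terng~\cite{Te} did in the Euclidean
case. In section~\ref{sec:three} we prove homogeneity in rank at least three by
constructing a parallel structure, in the manner of Olmos and
S\'anchez~\cite{OS,O}.

Section~\ref{sec:two} deals with the topology of the rank two case and with
three and six principal curvatures. As in Miyaoka's work~\cite{Mi}, the point
is that the focal Weingarten operators have a common kernel. For Euclidean
hypersurfaces with multiplicity two, Qian and Tang~\cite{QT} recently gave a
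short proof of homogeneity based on an Euler number and an equality case. We
also use an Euler number, but positivity is replaced by a bound on the order of
a pole.

Section~\ref{sec:four} treats four principal curvatures. When the multiplicities
are close we minimize a norm, following Richardson's idea for Lie
algebras~\cite{R}. The threshold that appears is the one found by Ma and
Ohnita~\cite{MO} for Hamiltonian stability. When they are far apart we use
regular sequences, following Cecil, Chi and Jensen~\cite{CCJ,Chi}. The range in
between is shown to be empty. This is a complex version of part of Stolz's
theorem~\cite{St}, proved with antipodal quotients as in Abresch~\cite{A} and
with $K$-theory, which Tang and Fang applied to the Euclidean problem. The real
forms are determined in section~\ref{sec:classif}.

From the Euclidean classification we use only the following
result~\cite{St,CCJ,I,Chi}. \emph{An isoparametric hypersurface of a round sphere
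with four principal curvatures is of Clifford type, or it is homogeneous with
multiplicities $(2,2)$ or $(4,5)$.} The quartic~(\ref{clifford}) with all
$\varepsilon_i=1$ on a Euclidean space has multiplicities $(e,l-e-1)$, and
$2^{\phi(e-1)}$ divides $l$. Here $\phi(i)$ is the number of integers $0<s\leq i$
with $s\equiv0,1,2,4$ modulo~$8$.

Since $O(m)\subset O(m,\C)$ is a homotopy equivalence, in topological arguments
we treat orthogonal complex vector bundles as real ones and affine quadrics as
spheres.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Weyl group}

Let $M$ be a germ of a complex isoparametric submanifold of $V$, either
holomorphic or formal. The formal case is included because the complexified
Taylor series of a smooth real isoparametric submanifold is such a germ. The
inverse function, constant rank and Frobenius theorems hold in both cases.

Let $\La$ be the space of parallel normal fields, and write $\xi(x)$ for the
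value of $\xi\in\La$ at $x$. The Weingarten operators commute by the Ricci
equation. Hence there are an orthogonal splitting $TM=\bigoplus E_i$ and
distinct $n_i\in\La$ such that $A_\xi=\inn\xi{n_i}$ on $E_i$. Let $m_i$ be the
rank of $E_i$. We assume that $M$ is full, which means that the $n_i$ span $\La$.
For sections $X$, $Y$, $Z$ of $E_i$, $E_j$, $E_k$, the second fundamental form
$B$ satisfies
\begin{equation}\label{codazzi}
(\nabla_XB)(Y,Z)=\inn{\nabla_XY}Z\,(n_j-n_k).
\end{equation}
This is symmetric by the Codazzi equation, so it vanishes unless $n_i$, $n_j$,
$n_k$ are distinct and collinear. In particular, $E_i$ is integrable with totally
geodesic leaves.

\begin{lem}\label{weyl}
If $n_i\neq0$, then $q(n_i)\neq0$, and the orthogonal reflection in
$\ell_i=\{\xi\in\La:\inn\xi{n_i}=1\}$ permutes the hyperplanes $\ell_j$,
preserving multiplicities.
\end{lem}

\Pf Take $\xi\in\ell_i$ on no other $\ell_j$. The map $x\mapsto x+\xi(x)$ has
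constant rank, and it collapses the leaf $S$ of $E_i$ to a point of a
submanifold. The normal space there is $\nu=\La(x)\oplus E_i(x)$ for any $x\in S$.
For $\eta\in\La$, the Weingarten operator $A'_{\eta(x)}$ of this submanifold is
$\inn\eta{n_j}/(1-\inn\xi{n_j})$ on $E_j(x)$, $j\neq i$. So its characteristic
polynomial is independent of $x\in S$.

Differentiating once along $S$ shows that the linear form $\tr A'$ on $\nu$
vanishes on $E_i(x)$. Differentiating again shows that it vanishes on $n_i$. If
$q(n_i)=0$, this says that
\[ \sum_{j\neq i}m_j\frac{\inn{n_i}{n_i-n_j}}{\inn\xi{n_i-n_j}}=0 \]
for generic $\xi\in\ell_i$, hence for generic $\xi\in\La$. Terms with the same
pole are positive multiples of each other, so all terms vanish. Then $n_i$ is
orthogonal to every $n_j$, contrary to fullness.

Thus $q(n_i)\neq0$. Along $S$, a field $\eta\perp n_i$ is constant, and $n_i(x)$
fills an open part of an irreducible quadric in the fixed space
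$\C n_i\oplus E_i$. That quadric contains $-n_i$. Therefore
$\det(1-A'_\eta)$, which is a constant multiple of
$\prod_{j\neq i}(1-\inn{\xi+\eta}{n_j})^{m_j}$, is invariant under the linear
reflection of $\eta$ in $n_i^\perp$. \EPf

The group $W$ generated by these reflections permutes finitely many hyperplanes
whose normals span $\La$. So it is finite and has a unique fixed point $\xi_0$,
which lies on every $\ell_i$. If some $n_0$ is zero, it is not collinear with two
other $n_j$. Then $E_0$ is a constant subspace by~(\ref{codazzi}), and it splits
off as a linear factor. We discard this factor. Now $x+\xi_0(x)$ is constant and
we take it as the origin, so the position vector is an element $x_0\in\La$.

After translating $\La$ by $x_0$, the group $W$ is a finite linear reflection
group. It preserves a Euclidean real form $\La_{\R}$. We choose a unit normal
$\alpha\in\La_{\R}$ to each reflecting hyperplane, call it a \emph{root}, and
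write $E_\alpha$, $m_\alpha$, $s_\alpha$ accordingly. For $y\in\La$,
\begin{equation}\label{dy}
dy=\frac{\inn y\alpha}{\inn{x_0}\alpha}\,\mathrm{id}\quad\mbox{on $E_\alpha$.}
\end{equation}
Three of the $n_i$ are collinear exactly when their roots are coplanar. The
\emph{rank} of $M$ is $\dim\La$.

\subsection{Polynomials}

Define $\Phi:\La\times M\to V$ by $\Phi(y,x)=y(x)$. It is a local isomorphism
where $y$ is regular.

\begin{prop}\label{poly}
For each $f\in\C[\La]^W$ there is a unique polynomial $\tilde f$ on $V$ with
$\tilde f(y(x))=f(y)$. These polynomials form an algebra $\cA$ which contains $q$,
is stable under the Laplacian, and is algebraically closed in $\C[V]$.
\end{prop}

\Pf Let $f$ be homogeneous. By~(\ref{dy}), a constant field $v$ on $V$ lifts
under $\Phi$ to
$\hat v=v^\perp+\sum_\alpha\frac{\inn{x_0}\alpha}{\inn y\alpha}v^\alpha$, where
$v^\perp\in\La$ and $v^\alpha\in E_\alpha$ are its components. Hence
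$u=\hat v_1\cdots\hat v_jf$ is rational and homogeneous of degree $\deg f-j$ in
$y$, with poles at most on the hyperplanes $\alpha^\perp$.

Near a generic point of $\alpha^\perp$, write $y=y'+t\alpha$ with $y'\perp\alpha$.
The map $\Phi$ has constant rank on $\alpha^\perp\times M$, with kernel
$E_\alpha$. Its image is a nondegenerate submanifold on which $y'$ is a
function, with normal spaces $\C\alpha\oplus E_\alpha$. In a tubular neighborhood
of it, $\Phi(y,x)$ has foot point $y'(x)$ and squared distance $t^2$. As $f$ is
a polynomial in $y'$ and $t^2$, it is the pull-back of a regular germ on $V$. So
$u$ has no pole along $\alpha^\perp$. It follows that $u=0$ for $j>\deg f$, and
$f\circ\Phi^{-1}$ is a polynomial. For a smooth real submanifold, $u$ vanishes at
every point and the same conclusion holds.

By~(\ref{dy}), the Laplacian $\Delta$ acts on $\cA\cong\C[\La]^W$ as
$\Delta_\La+\sum m_\alpha\inn y\alpha^{-1}\partial_\alpha$. Finally, let
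$p\in\C[V]$ be algebraic over $\cA$. Then $p\circ\Phi$ depends only on $y$. It is
even in $t$, because $\alpha(x)$ fills an open part of an irreducible quadric
along a leaf of $E_\alpha$. Hence $p\in\cA$. \EPf

Let $\pi:V\to\La/W$ be the map defined by $\cA$. Near the original germ, its
fibers are the parallel manifolds of $M$. By analytic continuation, all fibers
over $\La_{\rm reg}/W$ are smooth and isoparametric with the same data, and they
are isomorphic to each other through the maps $x\mapsto y(x)$. They are
irreducible, since $\cA$ is algebraically closed. \emph{From now on $M$ denotes
such a fiber}, a smooth affine variety of dimension $d$.

The leaves of $E_\alpha$ are whole quadrics, the \emph{curvature spheres}
$S_\alpha$. The group $W$ acts on $M$ by $x\mapsto(wx_0)(x)$, and it permutes the
subspaces $E_\alpha\subset V$ as it permutes the roots. The reflection $s_\alpha$
is the antipodal map of each $S_\alpha$. If $-1\in W$, it acts as $-\mathrm{id}_V$.

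A \emph{compact form} of $\cA$ is a positive-definite real form of $V$ whose
conjugation preserves $\cA$. The regular fibers of $\pi$ in a compact form are
Euclidean isoparametric submanifolds. So Theorem~\ref{compact} says that $\cA$
has a compact form. If $W$ is reducible, then $V$ and $\cA$ split accordingly,
by~(\ref{codazzi}). In rank one, $\cA=\C[q]$. We assume until
section~\ref{sec:classif} that $W$ is irreducible of rank at least two.

\subsection{A criterion for homogeneity}

Let $\nabla'$ be the connection on $TM$ obtained by projecting $\nabla$ to each
$E_\alpha$. Put $\Gamma=\nabla-\nabla'$, and let $T(X,Y)=\Gamma_YX-\Gamma_XY$ be
the torsion of $\nabla'$. Let $X\in E_\alpha$, $Y\in E_\beta$, $Z\in E_\gamma$.
By~(\ref{codazzi}), $\inn{\Gamma_XY}Z$ vanishes unless the three roots are
distinct and coplanar. In that case, permuting the arguments or passing to
$\inn{T(X,Y)}Z$ multiplies it by a nonzero constant. We write
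$\Gamma_{\alpha\beta\gamma}$ for this component. The curvatures are related by
\begin{equation}\label{gauss}
R(X,Y)=R'(X,Y)+(\nabla'_X\Gamma)_Y-(\nabla'_Y\Gamma)_X+\Gamma_{T(X,Y)}
+[\Gamma_X,\Gamma_Y].
\end{equation}
By the Gauss equation, $R(X,Y)$ is a nonzero constant times
$\inn\alpha\beta X\wedge Y$.

\begin{lem}\label{inj}
If $\alpha\neq\beta$ are not orthogonal and $X\in E_\alpha$ is not null, then
$\Gamma_X$ is injective on $E_\beta$.
\end{lem}

\Pf If $Y\in E_\beta$ and $\Gamma_XY=0$, then also $\Gamma_YX=0$.
Apply~(\ref{gauss}) to $Y'\in E_\beta$ and pair with $X$. The right side
vanishes, so $q(X)\inn Y{Y'}=0$. \EPf

\begin{prop}\label{homog}
Suppose that $TM$ has a holomorphic metric connection $\tilde\nabla$ which
preserves each $E_\alpha$ and for which $\nabla-\tilde\nabla$ is parallel. Then
$\cA$ is the algebra of invariants of a compact connected subgroup of $SO(V)$,
and it has a compact form.
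\end{prop}

\Pf Extend $\tilde\nabla$ to $M\times V$ by the normal connection. Its difference
$\Lambda$ with the trivial connection is parallel, so the geodesics through $x$
are the curves $t\mapsto\exp(t\Lambda_u)x$. Parallel transport from $x$ to $x'$
is thus an element of $SO(V)$ which maps the germ of $M$ at $x$ to that at $x'$
and preserves each parallel normal field. Hence the connected algebraic group
$G\subset SO(V)$ fixing $\cA$ pointwise is transitive on $M$.

We next show that $H^d(M;\C)\neq0$, using a Reynolds operator as in~\cite{MR}.
Let $\mathbf E(p)=(e^{\Delta/2}p)(0)$ be the Gaussian mean. On $\cA$ it is the
normalized integral over $\La_{\R}$ against
$e^{-q/2}\prod|\inn y\alpha|^{m_\alpha}$, because both functionals satisfy
$\mathbf E(\Delta f)=(\deg f)\mathbf E(f)$. So $\mathbf E(ab)$ is nondegenerate
on each $\cA_{\leq j}$. Moreover, the subspace $e^{-\Delta/2}\cA_j$ of $\cA$ is
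$\mathbf E$-orthogonal to all polynomials of degree less than $j$. Therefore
there is a unique map $P:\C[V]\to\cA$ with $\mathbf E(P(p)a)=\mathbf E(pa)$ for
all $a\in\cA$. It is $\cA$-linear and $G$-invariant, so it induces a
$G$-invariant functional on $\C[M]$ with value $1$ on $1$.

Let $\omega$ be the invariant algebraic volume form of $M$. By transitivity, the
exact algebraic $d$-forms are spanned by the $(Zp)\omega$ with
$Z\in\operatorname{Lie}G$. Thus $\omega$ is not exact, and $H^d(M;\C)\neq0$ by
Grothendieck's theorem.

Choose a maximal compact subgroup $K$ of $G$ containing one of $G_x$. The
inclusion $Kx\subset M$ is a homotopy equivalence. It factors through the
Zariski closure of $K_{\C}x$, and an affine variety has no cohomology above its
dimension. Hence $K_{\C}x$ has dimension $d$. It follows that $\C[V]^K$ is
algebraic over $\cA$, so it equals $\cA$. Any positive-definite real form
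preserved by $K$ is a compact form. \EPf

\section{Rank at least three}\label{sec:three}

For a plane $P\subset\La$ spanned by roots, let $\Gamma_P$ be the sum of the
components of $\Gamma$ whose roots lie in $P$. Call $P$ \emph{irreducible} if it
contains two distinct non-orthogonal roots. Otherwise it contains only two roots
and $\Gamma_P=0$.

\begin{prop}\label{rank3}
If the rank is at least three, then Proposition~\ref{homog} applies.
\end{prop}

\Pf Let $X\in E_\alpha$ with $\alpha\notin P$. Evaluate~(\ref{gauss}) on $X$ and
three vectors belonging to distinct roots of $P$. Every term but the one with
$\nabla'_X\Gamma$ vanishes, because a plane through $\alpha$ contains at most one
root of $P$. Hence
\begin{equation}\label{outside}
\nabla'_X\Gamma_P=0\qquad(X\in E_\alpha,\ \alpha\notin P).
\end{equation}
Next let $X\in E_\alpha$, $Y\in E_\beta$, where $\alpha\neq\beta$ span the plane
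$Q$. By~(\ref{gauss}), $R'(X,Y)$ acts on $E_\epsilon$ as the diagonal block of
$-[\Gamma_X,\Gamma_Y]$, which is zero unless $\epsilon\in Q$. Suppose that $P$
meets $Q$ in the line of a root $\epsilon\neq\alpha,\beta$. The Ricci identity
and~(\ref{outside}) give
\begin{equation}\label{ricci}
\nabla'_Z\Gamma_P=R'(X,Y)|_{E_\epsilon}\cdot\Gamma_P,\qquad
Z=T(X,Y)^\epsilon .
\end{equation}

Fix $\epsilon$. If $Q\ni\epsilon$ is irreducible, the vectors $Z$
in~(\ref{ricci}) span $E_\epsilon$, by Lemma~\ref{inj}. So for each
$Z\in E_\epsilon$ there is an element of $\mathfrak{so}(E_\epsilon)$ whose action
gives $\nabla'_Z\Gamma_P$ simultaneously for all planes $P\neq Q$ through
$\epsilon$. The roots not orthogonal to $\epsilon$ span $\La$, so $\epsilon$ lies
in at least two irreducible planes. Also, $\mathfrak{so}(E_\epsilon)$ acts freely
on $\Gamma_P$ for irreducible $P\ni\epsilon$, again by Lemma~\ref{inj}. Hence for
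each such $P$ there is a unique $D_P(Z)\in\mathfrak{so}(E_\epsilon)$ with
$\nabla'_Z\Gamma_P=D_P(Z)\cdot\Gamma_P$.

We claim that $D_P$ is independent of $P$. This is clear if $\epsilon$ lies in at
least three irreducible planes. Suppose that there are just two, $P$ and $Q$.
Choose roots $\gamma\in P$ and $\gamma'\in Q$ such that $\epsilon$, $\gamma$,
$\gamma'$ are distinct and pairwise non-orthogonal. This is possible after
replacing $\gamma'$ by $\pm s_\epsilon\gamma'$ if necessary. The root
$\beta=\pm s_\gamma\gamma'$ lies in neither plane, so it spans a reducible plane
with $\epsilon$. The plane of $\beta$ and $\gamma$ contains only the roots
$\beta$, $\gamma$, $\gamma'$, since any other would be non-orthogonal to
$\epsilon$.

Let $X\in E_\beta$ be non-null, $Z'\in E_\epsilon$, and $Y\in E_\delta$ with
$\delta\in P$, $\delta\neq\epsilon$. By~(\ref{outside}), the
$\gamma'$-component of~(\ref{gauss}) for $X$, $Z'$, $Y$ reads
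\[ \Gamma_X(\Gamma_{Z'}Y)^\gamma=(\Gamma_{Z'}\Gamma_XY)^{\gamma'}. \]
Here $\Gamma_{Z'}$ comes from $\Gamma_P$ on the left and from $\Gamma_Q$ on the
right, while $\Gamma_X$ comes from planes not containing $\epsilon$.
Differentiate along $Z\in E_\epsilon$ and use the identity once more. This gives
$\Gamma_X(\Gamma_{Z''}Y)^\gamma=0$ for $Z''=(D_P(Z)-D_Q(Z))Z'$. By
Lemma~\ref{inj}, first $(\Gamma_{Z''}Y)^\gamma=0$ for all $Y$, and then $Z''=0$.
The claim follows.

We now have a tensor $D$ such that $\Gamma$ is parallel for
$\tilde\nabla=\nabla'-D$. By~(\ref{ricci}), $D$ is determined by $\Gamma$ through
$D(T(X,Y)^\epsilon)=R'(X,Y)|_{E_\epsilon}$. Thus $D$ is parallel too, and so is
$\nabla-\tilde\nabla=\Gamma+D$. \EPf

\section{Rank two}\label{sec:two}

Now $W$ is dihedral of order $2g$ with $g\geq3$. Number the roots $\alpha_j$,
$j\in\Z/g$, consecutively. Let $m_+$ and $m_-$ be the multiplicities of $\alpha_0$
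and $\alpha_1$, so that $d=g(m_++m_-)/2$. We have $\cA=\C[q,F]$, where $F$ equals
$\cos g\theta$ on the unit circle of $\La$, and $\theta=0$ on $\alpha_0^\perp$.
Computing on $\La$ gives the Cartan--M\"unzner equations
\begin{equation}\label{cm}
q(\nabla F)=g^2q^{g-1},\qquad \Delta F=\tfrac12g^2(m_--m_+)\,q^{g/2-1}.
\end{equation}
We take $M$ inside the quadric $Q=\{q=1\}\simeq S^{d+1}$.

\subsection{Topology}

Let $Y$ be the gradient of $F|_Q$, and put $M_\pm=\{F=\pm1,\ Y=0\}\subset Q$.

\begin{lem}\label{dmc}
The sets $M_\pm$ are connected submanifolds, and $M$ is the unit normal bundle in
$Q$ of each of them, with fibers $S_0$ and $S_1$ respectively. The double mapping
cylinder of $M_+\leftarrow M\to M_-$ is homotopy equivalent to $S^{d+1}$.
\end{lem}

\Pf Let $U_\pm\subset Q$ be the open set where $\pm F\notin(-\infty,-1]$. It is
connected because the regular levels are. On $U_+$ write $F=\cos g\theta$ with
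$|\Re\theta|<\pi/g$. The function $\theta^2$ is holomorphic, and therefore so is
\[ h_t(x)=\cos(t\theta)\,x+\frac{\sin t\theta}{g\sin g\theta}\,Y(x),
\qquad0\leq t\leq1. \]
At regular points, $h_t$ moves $x$ along its normal great circle to the angle
$(1-t)\theta$. By continuity, it is a deformation retraction of $U_+$ onto $M_+$.
As a holomorphic retract, $M_+$ is a connected submanifold.

The map $h_1$ identifies $M$ with an open subset of the unit normal bundle of
$M_+$, with inverse given by the exponential map. By the identity theorem, this
subset is the whole bundle. The same holds for $U_-$. Finally, $U_+\cap U_-$ is
the product of $M$ and the strip $0<\Re\theta<\pi/g$. \EPf

The Mayer--Vietoris sequence now gives, with any coefficients,
\begin{equation}\label{mv}
H_j(M)\cong H_j(M_+)\oplus H_j(M_-)\qquad(0<j<d),
\end{equation}
and likewise in cohomology. If $m_\pm\geq2$, all three spaces are simply
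connected, by van Kampen's theorem.

We use the following part of a theorem of Grove and Halperin~\cite[\S1]{GH}.
Consider two maps from a connected space whose homotopy fibers are spheres of
positive dimensions $m_\pm$, and let $\mathcal F$ be the homotopy fiber of the
inclusion of that space into their double mapping cylinder. Then
$\pi_j(\mathcal F)\otimes\Q=0$ for $j>2(m_++m_-)$, unless $m_+=m_-=m$ and one of
the following holds:
\begin{itemize}
\item $m=1$, both fibrations are non-orientable, and
$\mathcal F\simeq_{\Q}S^3\times S^3\times\Omega S^7$;
\item $m\in\{2,4\}$ and $\mathcal F\simeq_{\Q}A\times\Omega S^{6m+1}$, where
$H^*(A;\Q)=\Q[a,b]/(a^6,a^2+3b^2)$ with $a$, $b$ of degree $m$.
\end{itemize}

\begin{lem}\label{top}
If $g\geq5$, then $g=6$, $m_+=m_-=m$, and one of the following holds.
\begin{enumerate}
\item[(a)] $m=1$, and $E_1$ and $E_2$ are non-orientable over $S_0$.
\item[(b)] $m=2$, the map $-\mathrm{id}$ acts as $-1$ on $H^2(M;\Q)$, and, after
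renumbering, $E_1$ has Euler number $\pm3$ over $S_0$.
\end{enumerate}
\end{lem}

\Pf Since $M$ is affine of dimension $d$, the map $M\to S^{d+1}$ is
null-homotopic. So $\mathcal F\simeq M\times\Omega S^{d+1}$ and
$\pi_d(\mathcal F)\otimes\Q\neq0$. As $d>2(m_++m_-)$, we are in one of the two
exceptional cases. Then $d=gm$ forces $g=6$. By~(\ref{mv}), $H_m(M)$ is generated
by $[S_0]$ and $[S_1]$.

Let $m=1$. The class $w_1(E_1)$ is nonzero by~(\ref{mv}) and vanishes on $S_1$,
so $w_1(E_1)[S_0]=1$. Likewise $w_1(E_0)[S_1]=1$. The circle bundle $M\to M_-$ is
thus a Klein bottle over the image of $S_0$, whence $s_1[S_0]=[S_0]+[S_1]$
modulo $2$. Since $E_2=s_1^*E_0$, we get $w_1(E_2)[S_0]=1$.

Let $m$ be even, and let $e_j$ be the Euler class of $E_j$. The rational classes
fixed by $s_0$ or $s_1$ are those coming from $M_+$ or $M_-$. Hence, as
in~\cite{HPT}, $s_j$ acts on $H^m(M;\Q)$ by $u\mapsto u-u[S_j]\,e_j$, where
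$e_j[S_j]=2$. By~(\ref{mv}), $W$ has no invariants in degrees $0<j<d$. If $W$ were
not faithful on $H^m$, its basic invariants in $\Q[a,b]$ would have degree at
most three, and so both would be divisible by $a^2+3b^2$. This is absurd. Hence
$s_0s_1$ has order six on $H^m$, the central element acts as $-1$, and
$e_0[S_1]\,e_1[S_0]=3$.

If $m=4$, then $p_1(E_1)$ is fixed by $-\mathrm{id}$, so it vanishes rationally.
But a rank four bundle over $S^4$ with odd Euler number has $p_1\neq0$. \EPf

\subsection{Three and six principal curvatures}

Fix $p\in M_+$, with tangent space $T$ and normal space $N$ in $Q$. From here on,
$A_\xi$ denotes the Weingarten operator of $M_+$ at $p$. The unit quadric of $N$
is a curvature sphere $S_0$. For $\xi\in S_0$, by~(\ref{dy}), $A_\xi$ has
eigenvalues $\mu_j=\cot(j\pi/g)$ on the spaces $E_j(\xi)$, $0<j<g$. The component
$\Gamma_{0ij}$ measures the $E_j$-part of the derivative of $E_i$ along $S_0$.

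\begin{lem}\label{kernel}
If $g=6$, then $E_3=\ker A_\xi$ is constant along each $S_0$.
\end{lem}

\Pf The projection $\Pi_j$ onto $E_j$ is a polynomial of degree four in $A_\xi$.
We follow the two cases of Lemma~\ref{top}.

\textit{(a)} Parametrize $S_0$ by $s\in\C^\times$, so that $A_\xi=sX+s^{-1}X'$.
Let $p_j$ be the order of the pole of $\Pi_j$ at $s=\infty$. The line $E_j$ is
spanned by a nowhere vanishing polynomial vector $w$ in $t=1/s$, and
$\Pi_j=w\otimes w/q(w)$. So $q(w)$ is a constant times $t^{p_j}$, and $E_j$ is
orientable if and only if $p_j$ is even. Thus $p_1=p_5$ and $p_2=p_4$ are odd,
which forces $X^4=0$. Since $\Pi_3$ is even in $s$, $p_3$ is $0$ or $2$.

If $X^3=0$, then $p_1=p_2=1$, and $\sum\Pi_j=1$ gives $p_3=0$. Otherwise $X$ has
Jordan type $(4,1)$. Suppose that $p_3=2$, and let $w_0+t^2w_2+\cdots$ span $E_3$.
Then
\[ Xw_0=0,\quad Xw_2=-X'w_0,\quad q(w_0)=0,\quad\inn{w_0}{w_2}\neq0. \]
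The only null line in $\ker X$ is $\im X^3$. So $w_0=Xu$ with $u\in\im X^2$, and
$X^2=\kappa(w_0\otimes u+u\otimes w_0)+\kappa'w_0\otimes w_0$ with $\kappa\neq0$.
As $\inn{X'w_0}{w_0}=0$, we get
\[ \tr(X^2X')=2\kappa\inn u{X'w_0}=-2\kappa\inn{w_0}{w_2}\neq0. \]
This contradicts $\tr A_\xi^3=0$. Hence $\Pi_3$ has no pole at $\infty$. By
symmetry it has none at $0$, so it is constant.

\textit{(b)} Identify $N$ with $S^2\C^2$ in such a way that $q(uv)=[u,v]^2$, where
$[u,v]$ is the determinant. Then $S_0$ consists of the vectors $uv/[u,v]$, and it
is $\mathbf P^1\times\mathbf P^1$ minus the diagonal. As $M$ is simply connected,
$E_0=L_0\oplus L_0'$ and $E_1=L\oplus L'$ split into null line bundles. Take $L_0$
tangent to the curves $u=\mathrm{const}$. The map $-\mathrm{id}$ reverses the
signs of the nonzero classes $e_0$, $e_1$. So it exchanges $L_0$ with $L_0'$ and
$L$ with $L'$.

\begin{claim}
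We may label $L$, $L'$ so that they are spanned over $S_0$ by vectors $\iota(u^3)$
and $\iota'(v^3)$, for linear maps $\iota,\iota':S^3\C^2\to T$.
\end{claim}

In fact, they are spanned by polynomial vectors $w$, $w'$ with coprime
components, of bidegrees $(a,b)$, $(a',b')$ in $(u,v)$. By the Euler number, we
may assume $a-b=3=b'-a'$. Now $\inn w{w'}$ is a nonzero multiple of
$[u,v]^{a+a'}$, and $\Pi_1=(w\otimes w'+w'\otimes w)/\inn w{w'}$ has a pole of
order $a+a'=3+b+a'$ along the diagonal. This order is at most four, so $b=0$ or
$a'=0$. In other words, at each point of $M$ we have $\Gamma_{L_0}L=0$ or
$\Gamma_{L_0'}L'=0$. By irreducibility one of these holds everywhere, and
$-\mathrm{id}$ gives the other.

\medskip

Let $U$, $U'$ be the images of $\iota$, $\iota'$. They are in duality, because
$\inn{\iota(u^3)}{\iota'(v^3)}$ is a nonzero multiple of $[u,v]^3$. They are
isotropic, because $\iota(v^3)$ and $\iota'(u^3)$ lie in $E_5$. Let
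$Z=(U\oplus U')^\perp$, a plane.

Let $\xi\cdot s$ be the action of $S^2\C^2=\mathfrak{sl}_2$ on $S^3\C^2$ for which
$uv\cdot u=[u,v]u$. Let $\xi\lrcorner s\in\C^2$ be the double contraction. Its
kernel in $S^2\otimes S^3$ is spanned by the tensors $uv\otimes u^3$. Since
$\mu_1=3\mu_2$, there are linear maps $\psi,\psi':\C^2\to T$ with
\[ A_\xi\iota(s)=\mu_2\iota(\xi\cdot s)+\psi(\xi\lrcorner s),\qquad
A_\xi\iota'(s)=-\mu_2\iota'(\xi\cdot s)+\psi'(\xi\lrcorner s). \]

\begin{claim}
The maps $\psi$, $\psi'$ take values in $Z$ and have rank at most one.
\end{claim}

Indeed, by the symmetry of $A_\xi$, the pairing of $\psi(\xi\lrcorner s)$ with
$\iota(s')$ or $\iota'(s')$ factors through $\xi\lrcorner s'$ as well. For
$\xi=v^2$, $s=u^3$, $s'=u'^3$, it is then a constant multiple of both $[u,v]^2$
and $[u',v]^2$ as a function of $v$. So it vanishes, and the same holds for
$\psi'$.

Now let $\xi=uv$ with $[u,v]=1$. The operator $A_\xi-\mu_2$ sends $\iota(u^2v)$
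and $\iota'(uv^2)$ to nonzero multiples of $\psi(u)$ and $\psi'(v)$. So these two
vectors are orthogonal to $E_2$. If they spanned $Z$, then $E_2$ would lie in
$U\oplus U'$. It would then be spanned by $\iota(u^2v)$ and $\iota'(uv^2)$,
forcing $\psi(u)=0$. Hence, if one of the two maps has rank two, the other is
zero. But their generic ranks over $M_+$ are equal, by means of $-\mathrm{id}$.
This proves the claim.

\medskip

The image of $\psi$ is orthogonal to $E_2$. Exchanging $u$ and $v$, it is also
orthogonal to $E_4$. So it lies in $E_3(\xi)$ for every $\xi$. It follows that,
for a certain constant $\kappa\neq0$,
\[ z(u,v)=\iota(u^2v)+\kappa[u,v]\psi(u)\in E_2,\qquad z(v,u)\in E_4, \]
and similarly for $\psi'$. Thus the derivative of $E_1$ along $S_0$ lies in
$E_1+E_2+E_3$, and $\Gamma_{014}=0$ on $M$. The rotation $j\mapsto j+2$ in $W$
gives $\Gamma_{023}=0$. However, the derivative of $z(u,v)$ as $u$ moves in the
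direction $v$ is $2z(v,u)+3\kappa[u,v]\psi(v)$. Hence $\psi=0$, and likewise
$\psi'=0$. Now $U\oplus U'=E_1+E_2+E_4+E_5$, and $E_3=Z$ is constant. \EPf

\begin{prop}\label{g36}
If $g=3$ or $6$, then $\nabla'\Gamma=0$, so Proposition~\ref{homog} applies.
\end{prop}

\Pf Grade $E_j$ by the class of $j$ modulo $3$, identifying the three classes
with the nonzero elements of $(\Z/2)^2$. Then $\Gamma$ has degree zero. This is
obvious for $g=3$. For $g=6$, Lemma~\ref{kernel} and the action of $W$ show that
every component involving two orthogonal roots vanishes.

Let $Y$, $Z$, $U$ have three different degrees, and let $X$ be homogeneous. We may
assume that $X$ and $Z$ have the same degree. Apply~(\ref{gauss}) to $Z$ and pair
with $U$. The total degree is nonzero, so all terms vanish except the two
derivatives. The one with $\nabla'_Y\Gamma$ vanishes because $X$ and $Z$ have
equal degree. So $\inn{(\nabla'_X\Gamma)_YZ}U=0$. \EPf

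\section{Four principal curvatures}\label{sec:four}

Let $g=4$. Write $m=m_+$ and $k=m_-$, and assume $m\leq k$. The three subsections
below cover all pairs $(m,k)$.

\subsection{Close multiplicities}

Fix a positive-definite real form of $V$. We view forms as symmetric tensors,
with the usual inner product, and put $f\cdot h=\inn{\nabla f}{\nabla h}/16$ for
quartics. Then~(\ref{cm}) becomes
\begin{equation}\label{cm4}
F\cdot F=q^3,\qquad\sum_aF_{aabc}=\tau\delta_{bc},\qquad\tau=\tfrac23(k-m).
\end{equation}
Quartics also act as operators on $S^2V$. The composite $K=fh$ lies in
$S^2V\otimes S^2V$, and we denote by $K_0$, $K_1$, $K_2$ its components of Young
types $(4)$, $(3,1)$, $(2,2)$.

\begin{lem}\label{bochner}
Let $f$, $h$ be real quartics such that $\sum_af_{aabc}=\tau\delta_{bc}$,
$\Delta h=0$, $f\cdot h=0$, and $h$ is orthogonal to $\mathfrak{so}(n)f$. Then
$K_0=-\frac\tau3h$, and
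\[ 10\,(f\cdot f,h\cdot h)=\tau^2\|h\|^2-\tfrac92\|K_2\|^2,\qquad
10\,(q^3,h\cdot h)=4\|h\|^2. \]
\end{lem}

\Pf Applying $\Delta$ to $f\cdot h=0$ gives $6\tau h+18K_0=0$. Applying it again
shows that the matrix $\mu_{ab}=\sum f_{acde}h_{bcde}$ is skew. It is symmetric by
the orthogonality assumption, so $\mu=0$.

The product $(f\cdot f,h\cdot h)$ is an average over the $20$ ways of splitting
six indices into two ordered triples. Two of them give $\|\mu\|^2=0$. The other
$18$ give
\[ \sum K_{ab,cd}K_{ac,bd}=\|K_0\|^2-\tfrac12\|K_2\|^2. \]
Likewise, $(q^3,h\cdot h)$ is an average over the $15$ pairings of six indices.
Six of them give $\|h\|^2$, and the others involve a trace of $h$. \EPf

We shall need the spectrum of a Euclidean Clifford quartic $F$ on traceless
symmetric operators. Let $\cP$ be the span of $P_0,\ldots,P_e$, and put
$\sigma(S)=\sum P_iSP_i$. Polarizing~(\ref{clifford}) gives
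$F(S)=\frac23\bigl(S-\sum\tr(P_iS)P_i-2\sigma(S)\bigr)$. Hence
\begin{equation}\label{spec}
F=\tfrac23(2e-2l-1)\ \mbox{on $\cP$},\qquad
F=\tfrac23(1-2\sigma)\ \mbox{on $\cP^\perp$}.
\end{equation}
As $\sigma$ is a sum of $e+1$ commuting involutions, $|\sigma|\leq e+1$.

\begin{prop}\label{close}
If $k\leq m+2$, or if $k=m+3$ and $m\geq5$, then $\cA$ has a compact form.
\end{prop}

\Pf Here $\tau\leq2$. Let $f+ih$ have minimal norm in the closure of $O(V)F$. It
satisfies~(\ref{cm4}), so $f\cdot h=0$ and $f\cdot f=q^3+h\cdot h$. Minimality says
that $h\perp\mathfrak{so}(n)f$. By Lemma~\ref{bochner},
\[ (4-\tau^2)\|h\|^2+10\|h\cdot h\|^2+\tfrac92\|K_2\|^2=0. \]
So $h\cdot h=0$ and $h=0$. Thus the orbit closure contains a real solution $f$.

It suffices to prove that the orbit of $f$ is open in the variety of solutions
of~(\ref{cm4}), for then it contains $F$. For this we show that a real $h$ with
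$f\cdot h=0$, $\Delta h=0$ and $h\perp\mathfrak{so}(n)f$ is zero. Now
Lemma~\ref{bochner} gives $(4-\tau^2)\|h\|^2+\frac92\|K_2\|^2=0$, which settles the
case $k\leq m+2$.

Let $k=m+3$ and $m\geq5$. By M\"unzner's theorem~\cite{Mu}, $f$ defines a Euclidean
isoparametric family, and the classification leaves only $(m,k)=(6,9)$. After a
change of sign, $f$ is a Clifford quartic with $l=16$, and $(e,\tau)$ is $(6,2)$ or
$(9,-2)$. We have $K_2=0$, that is, $fh+hf=-\frac23\tau h$.

By~(\ref{spec}), a nonzero $h(P_j)$ would be an eigenvector of $\sigma$ in
$\cP^\perp$, with eigenvalue $-9$ if $e=6$ and $-8$ if $e=9$. The first is
impossible. If $e=9$, the products of the $P_i$ span all operators, and
$\sigma=(-1)^s(10-2s)$ on products of $s$ distinct factors. So $-8$ occurs only on
$\cP$. In both cases $h(P_j)=0$, that is, $\Delta_j=\inn{P_j\nabla}\nabla$
annihilates $h$.

Let $D_i$ and $D_{ji}$ be the derivations along the linear fields $P_ix$ and
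$P_jP_ix$, $j\neq i$. The former are symmetric and the latter are skew. They
satisfy $[D_j,D_i]=-2D_{ji}$ and $[D_j,D_{ji}]=-2D_i$. The equation $f\cdot h=0$
reads $\sum\inn{P_ix}xD_ih=2qh$. Applying $\Delta_j$, we get
\[ (l+2)D_jh+\sum_{i\neq j}D_{ji}D_ih=0. \]
Pair with $D_jh$ and sum over $j$. The commutation rules give
\[ (l+2-2e)\sum_j\|D_jh\|^2+\sum_{i\neq j}\|D_{ji}h\|^2=0. \]
If $e=6$, then all $D_jh$ vanish, so $h=0$. If $e=9$, then $h$ is invariant under
$Spin(10)$, which acts on $\R^{32}$ with cohomogeneity two~\cite{D}. So $h$ is a
combination of $q^2$ and $f$, and $f\cdot h=0$ forces $h=0$. \EPf

\subsection{Distant multiplicities}

\begin{prop}\label{far}
If $k\geq2m-1$ and $k\geq m+3$, then $F$ is a Clifford quartic, and $\cA$ has a
compact form.
\end{prop}

\Pf Fix $x\in M_+$, so that $V=\C x\oplus T\oplus N$ with $\dim T=2k+m$ and
$\dim N=m+1$. For unit $\xi\in N$, the operator $A_\xi$ has eigenvalues $1$, $0$,
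$-1$ with multiplicities $k$, $m$, $k$. Define $p:T\to N$ by
$\inn{p(y)}\xi=\inn{A_\xi y}y$.

\begin{claim}\label{isotropic}
For $\xi\neq0$, the image of $A_\xi$ contains an isotropic subspace of dimension
$k$. If $\xi$ is null, then
$\operatorname{rank}A_\xi\geq k+\operatorname{rank}A_\xi^2$.
\end{claim}

This is clear for non-null $\xi$. For null $\xi$, choose $\eta$ with
$q(\xi+s^2\eta)=s^2$. The $s$-eigenspace of $A_\xi+s^2A_\eta$ has a $k$-dimensional
limit at $s=0$. Expanding an eigenvector as $y_0+sy_1+\cdots$ gives $A_\xi y_0=0$
and $A_\xi y_1=y_0$. So the limit lies in $\ker A_\xi\cap\im A_\xi$, and both
assertions follow.

\begin{claim}
The $m+1$ components of $p$ form a regular sequence.
\end{claim}

We must show that $\dim p^{-1}(0)\leq2k-1$. It is enough to prove this bound for
the set where $dp$ is not onto, which is the union of the spaces $\ker A_\xi$,
$[\xi]\in\mathbf P(N)$. The non-null $\xi$ contribute dimension at most $2m$. By
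Claim~\ref{isotropic}, the null ones contribute at most $2m+k-1$. This suffices if
$k\geq2m$.

If $k=2m-1$, we gain one more dimension unless $A_\xi^2=0$ for all null $\xi$. In
that event $A_\xi^2=q(\xi)\Pi$ for a fixed projection $\Pi$, whose image is a
Clifford module of dimension $2k$ on $m+1\geq5$ generators. This is impossible,
since $k$ is odd.

\medskip

Recall the following property of a regular sequence: if a form of degree $j$ with
polynomial coefficients takes at $p$ a value in the ideal $(p)^{j+1}$, then its
coefficients lie in $(p)$.

Put $H=(q^2-F)/2$, and use coordinates $x+y+w$ with $y\in T$, $w\in N$. The cone
over $M_+$ is locally a graph $w=\frac12p(y)+O(y^3)$, on which $H$ and $dH$ vanish.
The quadratic part of $H$ is $4q(w)$. Give $y$ weight one and $w$ weight two. Then
$H=q(2w-p)$ modulo terms of weight at least five.

\begin{claim}
We have $H=q(\tilde p)$ for an $N$-valued polynomial $\tilde p=2w-p+\cdots$ of
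degree two, where the omitted terms have bidegrees $(1,1)$ and $(0,2)$ in $(y,w)$.
\end{claim}

Suppose that we have such a $\tilde p$ for which $H-q(\tilde p)$ begins in weight
$4+j$, with $1\leq j\leq4$. Its leading term is $C+C'$, of bidegrees $(4-j,j)$ and
$(2-j,j+1)$. On the graph, $\partial_wH=0$ gives $\tilde p=O(y^{j+2})$. Then $H=0$
shows that $C+C'$ vanishes for $w=p/2$.

Hence the coefficients of $C$ lie in $(p)$. Write $C=-2\inn pb$, with $b$ of
bidegree $(2-j,j)$, and $b=0$ if $j>2$. The difference $C+C'-2\inn{2w-p}b$ has
bidegree $(2-j,j+1)$ and vanishes for $w=p/2$. Its coefficients lie in $(p)$ and
have degree less than two, so they are zero. Replacing $\tilde p$ by $\tilde p+b$
raises the weight. As no weight exceeds eight, the claim follows.

\medskip

Homogenize $\tilde p$, and write $\inn{\tilde p(v)}\xi=\inn{P_\xi v}v$ with $P_\xi$
symmetric. Then $P_\xi x=\xi$, and $P_\xi y=-A_\xi y+r_\xi y$ for $y\in T$, where
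$r_\xi:T\to N$. The components $\tilde p_a$ in an orthonormal basis form a regular
sequence, since their restrictions to $T$ do. By~(\ref{cm}), $q(\nabla H)=16qH$,
that is,
\[ \sum_{a,b}\tilde p_a\tilde p_b\bigl(\inn{P_av}{P_bv}-\delta_{ab}q(v)\bigr)=0. \]
Therefore $P_\xi^2=q(\xi)+P_{c(\xi)}$ for a quadratic map $c:N\to N$.

Applying this to $x$ shows that $P_\xi\xi\perp T$, so $r_\xi$ has rank at most $m$.
Compressing it to $T$ gives $A_{c(\xi)}=1-A_\xi^2-r_\xi^tr_\xi$ for unit $\xi$. The
image of this operator lies in $\ker A_\xi+\im r_\xi^t$. As $\ker A_\xi$ is
nondegenerate of dimension $m$, an isotropic subspace of this sum has dimension at
most $3m/2<k$. By Claim~\ref{isotropic}, $c(\xi)=0$.

So the $P_a$ satisfy the Clifford relations. They generate a finite subgroup of
$O(V)$, and a positive-definite real form preserved by it is a compact form. \EPf

\subsection{The remaining range}

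\begin{prop}\label{gap}
The case $m+4\leq k\leq2m-2$ does not occur.
\end{prop}

\Pf Here $m\geq6$. By~(\ref{mv}) and the Gysin sequences, $M_+$ is
$(k-1)$-connected, and $M_-$ is simply connected with the integral cohomology of
$S^m$ in degrees less than $m+k$.

Let $\pi_j(x)=\alpha_{j+2}(x)$. This maps $M$ onto $M_+$ for even $j$ and onto $M_-$
for odd $j$, with fibers $S_j$. It is invariant under $s_j$ and changes sign under
$s_{j+2}$. The normal bundles $\nu_\pm$ of $M_\pm$ in $Q$ pull back to
$N_j=\C\alpha_j\oplus E_j$. As subbundles of the trivial bundle $V$, they descend to
$\bar M_\pm=M_\pm/\{\pm1\}$.

Let $L$ denote the line bundle of a double covering. By Adams~\cite{Ad},
$\widetilde{KO}(\R P^i)$ and $\widetilde K(\R P^i)$ are generated by $L-1$, which has
order $2^{\phi(i)}$ and $2^{\lfloor i/2\rfloor}$ respectively. For an odd map
$u:S^i\to M_\pm$, define $[u]$ modulo $2^{\phi(i)}$ by requiring the reduced class of
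$u^*\nu_\pm$ on $\R P^i$ to be $[u](L-1)$.

Consider the odd maps $u_+=\pi_2|_{S_0}$ and $u_-=\pi_3|_{S_1}$. On $S_0/s_0=\R P^m$
we have $V=N_0\oplus N_2\oplus(E_1\oplus E_3)$. The first summand is trivial. The
last is the direct image of $E_1$, so it restricts to $k(1+L)$ on $\R P^{m-1}$. The
same argument applies to $S_1$. Hence
\[ [u_+]\equiv-k\pmod{2^{\phi(m-1)}},\qquad[u_-]\equiv-m\pmod{2^{\phi(k-1)}}. \]

The fiber of $\pi_1$ is $S^k$, so $u_-=\pi_1u$ for an odd map $u:S^k\to M$. Put
$u'=\pi_3u$. Any two odd maps $S^{k-1}\to M_+$ are equivariantly homotopic. So
$[\pi_0u]$ and $[\pi_2u]$ agree modulo $2^{\phi(k-1)}$, and they agree with $[u_+]$
modulo $2^{\phi(m-1)}$. On $M/\{\pm1\}$ the normal bundle of $M$ in $V$ is $2L$, so
$N_0+N_1+N_2+N_3=V+2L$. Thus
\[ 2[\pi_0u]+[u_-]+[u']\equiv2\pmod{2^{\phi(k-1)}}. \]
Put $l=m+k+1$. For $s\leq\phi(m-1)+1$, noting that then $s\leq\phi(k-1)$, we conclude:
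\begin{equation}\label{div}
\mbox{if $[u']\equiv[u_-]$ modulo $2^s$, then $2^s$ divides $2l$.}
\end{equation}

Since $M_-$ is $(m-1)$-connected, the hypothesis holds for $s=\phi(m-1)$. With
$2m+5\leq l\leq3m-1$, this leaves only
\[ (m,k)=(7,12),\ (9,14),\ (11,20),\ (12,19). \]
In these cases $2l=40$, $48$, $64$, $64$ and $\phi(m-1)+1=4$, $5$, $7$, $7$. So it is
enough to verify the hypothesis of~(\ref{div}) for $s=\phi(m-1)+1$.

\textit{(a) $m$ is odd.} Both $\pi_1$ and $\pi_3$ induce isomorphisms on $H^m$.
Therefore $s_1$, $s_3$ and $-1=s_1s_3$ act trivially on $H^m(M;\Z)$. The Serre spectral
sequence of $\bar M_-\to\R P^\infty$ now shows that $H^{2i}(\bar M_-;\Z)$ is generated by
$c_1(L)^i$ for $2i<m+k$. Hence the class of $\nu_-$ in complex $K$-theory is a
polynomial in $L$ on the $k$-skeleton. So $[u']\equiv[u_-]$ modulo
$2^{\lfloor k/2\rfloor}$, which suffices.

\textit{(b) $(m,k)=(12,19)$.} Use coefficients $\Z/2$. The map $M/s_3\to\bar M_-$ induced
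by $\pi_1$ is an $S^{19}$-bundle, so it is an isomorphism on cohomology in degrees less
than $19$. Let $t\in H^{12}(\bar M_-)$ correspond to the pull-back of the generator of
$H^{12}(M_-)$ under $\pi_3:M/s_3\to M_-$. Then $t$ restricts to a generator on $M_-$, and
$Sq^4t=0$ because $H^{16}(M_-)=0$.

As $\binom{12}4$ is odd, $Sq^4$ is injective on $H^{12}(\R P^{19})$. So $u_-$ and $u'$
both pull $t$ back to zero. The only obstruction to an equivariant homotopy between them
over $\R P^{12}$ lies in $H^{12}(\R P^{12};\Z)=\Z/2$, and it is the difference of these
pull-backs. Thus $[u']\equiv[u_-]$ modulo $2^{\phi(12)}=2^7$. \EPf

\section{The classification}\label{sec:classif}

\textit{Proof of Theorem~\ref{compact}.} By section~\ref{sec:prelim}, we may assume that
$W$ is irreducible of rank at least two. In rank at least three, apply
Proposition~\ref{rank3}. In rank two, $g\in\{3,4,6\}$ by Lemma~\ref{top}.
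Proposition~\ref{g36} covers $g=3$ and $6$. Propositions~\ref{close}, \ref{far}
and~\ref{gap} cover $g=4$. \EPf

Together with the Euclidean result quoted in the introduction, the proof shows more.
An irreducible $\cA$ is either the algebra of invariants of a compact connected group,
or it is $\C[q,F]$ for the complexification $F$ of an inhomogeneous Euclidean Clifford
quartic. We need one more lemma for the second case.

\begin{lem}\label{real-clifford}
Let $\cA=\C[q,F]$ be of inhomogeneous Clifford type. Then, on any real form of $V$ on
which $q$ is real and whose conjugation preserves $\cA$, the polynomial $F$ is a real
Clifford quartic.
\end{lem}

\Pf By the list of homogeneous cases in~\cite{FKM}, we have $m_+\neq m_-$ and $l\geq2e$.
Equality holds only if $e=4$ and the Clifford system is indefinite in the sense of that
paper, or if $e=8$. Since $m_+\neq m_-$, the quartic $F$ is the only solution
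of~(\ref{cm}) in $\cA$. Hence $F$ is real.

It remains to see that the complex span $\cP$ of the $P_i$ is stable under conjugation,
for then we can diagonalize the quadratic form $P\mapsto P^2$ on its real part. If
$l>2e$, then $\cP$ is a full eigenspace of $F$, for a real eigenvalue, by~(\ref{spec}).

If $l=2e$, that eigenspace is $\cP\oplus\mathcal C$, where $\mathcal C$ consists of the
traceless symmetric operators commuting with all $P_i$. In the cases at hand,
$\dim\mathcal C\leq2<\dim\cP$. Suppose that $(P+C)^2$ is a scalar, with $P\in\cP$ and
$C\in\mathcal C$. Comparing eigenvalues of $\sigma$ gives $PC=0$. Anticommuting with the
$P_i$ then gives $P=0$ or $C=0$. So $\cP$ is the only subspace of its dimension in
$\cP\oplus\mathcal C$ whose elements have scalar squares. \EPf

\textit{Proof of Theorem~\ref{classif}.} Let $M$ be full and isoparametric in $V_{\R}$,
and let $V$ be the complexification. The linear factor and the center found in
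section~\ref{sec:prelim} are canonical, so they are real. We remove the former and take
the latter as the origin. By Proposition~\ref{poly}, $M$ is open in the set of real points
of a regular fiber of $\pi$. The conjugation of $V$ preserves $\cA$, since $\cA$ consists
of the polynomials that are constant on the parallel manifolds of $M$. So it permutes the
irreducible factors $(V_i,\cA_i)$, and $M$ splits according to the orbits of this
permutation.

Consider an orbit consisting of factors of homogeneous type. Let $G$ be the identity
component of the group of isometries of their sum which fix the corresponding algebra
pointwise. It is stable under the conjugation of a compact form, so it is reductive. Its
representation is the complexification of a polar representation of a compact group. It is
also stable under the conjugation of $V_{\R}$. Its real form thus gives a polar orthogonal
representation whose orbits are open in the real points of the regular fibers.
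By~\cite[Thm.~1]{GG}, we are in case~(a).

A factor of inhomogeneous Clifford type which is preserved by the conjugation gives
case~(b), by Lemma~\ref{real-clifford}. Finally, suppose that two such factors $V_1$, $V_2$
are exchanged. The real points of $V_1\oplus V_2$ are identified with $V_1$, with the metric
$2\Re\inn\cdot\cdot$, and those of a fiber are identified with a complex fiber in $V_1$.
After rescaling, this is case~(c). \EPf

\textit{Proof of Corollary~\ref{hyp}.} The hypersurface is an isoparametric submanifold of
codimension two of the ambient flat space. If it is not full, it is open in a hyperplane
section, so it is totally umbilical. Otherwise its position vector is a parallel normal
field. Then there is no linear factor and the center is the origin, and
Theorem~\ref{classif} applies with total codimension two. \EPf

\end{document}
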